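\documentclass[11pt]{article}
\title{The depth of $p$-adic algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
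\begin{document}
\maketitle

\section*{Abstract}
The depth of a connected algebraic group over a field $k$ is the least length of an unrefinable chain of connected $k$-subgroups. A simple group has depth at most $6$ over $\C$, by work of Burness, Liebeck and Shalev, and at most $9$ over $\R$, by work of Sercombe. We treat all the remaining local and global fields of characteristic zero. Over a $p$-adic field the depth is unbounded. We find its exact value for every anisotropic absolutely simple group, and its value up to an absolute additive constant for every absolutely simple group. The answer depends on the index of a division algebra, and on the multiplicative orders of the residue field size modulo the primes dividing that index. Over a number field the depth of an absolutely simple group is always $2$ or $3$.

\section{Introduction}

Let $G$ be a connected linear algebraic group over a field $k$ of characteristic zero. Throughout, subgroups are closed and defined over $k$ unless we say otherwise. A chain $G=G_0>G_1>\dots>G_N=1$ of connected subgroups is \textit{unrefinable} if no further connected subgroup can be inserted. The \textit{depth} $\lambda(G)$ is the least length $N$ of such a chain. It depends only on the isogeny class of $G$.

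Depth originates in finite group theory; see \cite{BLS0}. Burness, Liebeck and Shalev computed it for simple complex groups \cite{BLS} and for compact simple Lie groups \cite{BLS1}, where it is at most $6$ and $5$ respectively. Sercombe \cite{S} then proved that it is at most $9$ for all simple real groups. The analogous invariant of associative algebras is studied in \cite{SS}. Over an algebraically closed field of positive characteristic the depth tends to infinity with the rank \cite{BLS}.

These results raise the question of whether simple groups have bounded depth over every field of characteristic zero. We show that they do not over any $p$-adic field, and we identify exactly what makes the depth grow.

Let $k$ be a finite extension of $\Q_p$ whose residue field has $q$ elements. By a theorem of Kneser, the anisotropic absolutely simple $k$-groups are, up to isogeny, the groups $\SL_1(D)$ with $D$ a central division algebra over $k$. They are the $p$-adic counterparts of the compact simple Lie groups.

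Let $n$ be a positive integer prime to $p$. Write $\Omega(n)$ and $\omega(n)$ for the number of its prime factors, counted with and without multiplicity. For a prime $\ell\neq p$ let $o(\ell)$ be the order of $q$ modulo $\ell$. Suppose that $\ell$ divides $n$ and that
\begin{itemize}
\item $o(\ell)$ divides $n$ and is coprime to $n/o(\ell)$, and
\item $o(\ell)$ is either a prime power greater than $1$ or a product of two distinct primes.
\end{itemize}
We then call the set of prime divisors of $\ell\, o(\ell)$ a \textit{link} of $n$. So a link has two or three elements. Let $\nu(n)$ be the largest number of pairwise disjoint links of $n$, and put
$$g(n):=2\Omega(n)+\omega(n)-\nu(n).$$

\begin{thm}\label{aniso}
Let $k$ be a finite extension of $\Q_p$ and let $D$ be a central division algebra over $k$ of degree $p^an>1$, where $p\nmid n$. Then
$$\lambda\big(\SL_1(D)\big)=\begin{cases} g(n)-1 & \text{if } a=0,\\ g(n)+1 & \text{if } a>0 \text{ and } n>1,\\ 2 & \text{if } n=1.\end{cases}$$
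\end{thm}

For example, if $D$ has degree $42$ then the depth is $6$ over $\Q_2$, is $7$ over $\Q_{19}$ and is $8$ over $\Q_{43}$. Our second theorem covers all absolutely simple $p$-adic groups.

\begin{thm}\label{all}
Let $k$ be a finite extension of $\Q_p$ and let $G$ be an absolutely simple $k$-group.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is isogenous to $\SL_m(D)$ for a central division algebra $D$, then
$$\lambda\big(\SL_1(D)\big)-10\leq\lambda(G)\leq\lambda\big(\SL_1(D)\big)+6.$$
\item In every other case $\lambda(G)\leq 11$. More precisely, the bounds in Table \ref{bounds} hold.
\end{enumerate}
\end{thm}

\begin{table}[!htb]\centering
\caption{Bounds for the depth of absolutely simple $p$-adic groups}\label{bounds}
\vspace{2mm}
\begin{tabular}{|l|c|}\hline
$G$ & $\lambda(G)\leq$ \\ \hline\hline
quasisplit & $5$\\ \hline
type $C_r$ or $E_7$ & $3$\\ \hline
type $E_6$ & $6$\\ \hline
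outer type $A_r$ & $6$\\ \hline
group of a quadratic form & $7$\\ \hline
group of a quaternionic skew-hermitian form & $11$\\ \hline
\end{tabular}
\end{table}

\begin{cor}\label{growth}
Fix a finite extension $k$ of $\Q_p$, and let $\ell_0$ be the least prime other than $p$.
\begin{enumerate}[label=(\roman*)]
\item The largest depth of an absolutely simple $k$-group of rank at most $r$ is $2\log r/\log \ell_0+O(1)$.
\item Let $d$ be uniformly distributed on the integers in $[2,x]$, and let $D$ have degree $d$. Then
$$\frac{\lambda\big(\SL_1(D)\big)-3\log\log x}{3\sqrt{\log\log x}}$$
converges in distribution to a standard normal variable as $x\to\infty$.
\end{enumerate}
\end{cor}

This growth is a local phenomenon. The following complement is a short consequence of the existence of generic tori. The use of the Galois action on roots to restrict the overgroups of a torus is well known; see Garibaldi and Gille \cite{GG}, and \cite{S2} for subgroups of maximal rank in general.

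\begin{thm}\label{global}
Let $G$ be an absolutely simple group over a number field, or over any finitely generated field of characteristic zero. Then $\lambda(G)=2$ if $G$ is simply laced, and $\lambda(G)=3$ otherwise.
\end{thm}

The main work is the lower bound in Theorems \ref{aniso} and \ref{all}(i), which does not use Dynkin's classification of maximal subgroups. We do not obtain exact values for isotropic $p$-adic groups, and we do not claim that the constants in Theorem \ref{all} are optimal. Local fields of positive characteristic are not treated.

\section{Preliminaries}

In \S\ref{known} we collect the results that we quote. In \S\ref{maximal} and \S\ref{depth} we describe a single step of an unrefinable chain. The tori that appear in such steps are studied in \S\ref{tori}. Until \S\ref{proofglobal}, $k$ is a finite extension of $\Q_p$ with uniformiser $\pi$. For a finite extension $L$ of $k$ we write $\Gamma_L$ for its absolute Galois group, and $e(L)$ and $f(L)$ for its ramification index and residue degree over $k$. We put $\Gamma=\Gamma_k$ and denote Weil restriction by $R_{L/k}$.

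\subsection{Algebraic groups over $p$-adic fields}\label{known}

We use the following standard facts about a central simple algebra $A$ of index $\iota$ over a $p$-adic field $L$. Its exponent equals $\iota$. The index of $A\otimes_L L'$ is $\iota/\gcd(\iota,[L':L])$, and every extension of $L$ of degree $\deg A$ embeds in $A$. If $A$ has an involution of the second kind then $\iota=1$ (Chapter $10$ of \cite{Sch}).

A proper finite extension $L'/L$ is \textit{minimal} if there is no field strictly between $L$ and $L'$. Consider the maximal unramified and maximal tame subextensions, and recall that a totally and tamely ramified extension is generated by a root of a uniformiser. It follows that a minimal extension is unramified of prime degree, or totally ramified of prime degree, or totally ramified of degree a power of $p$.

\begin{Theorem}[\textbf{Kneser}, \cite{K}; \textit{see Chapter $6$ of \cite{PR}}]\label{Kneser}
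Let $G$ be a simply connected semisimple group with centre $Z$ over a $p$-adic field $L$. Then the connecting map $H^1(L,G/Z)\to H^2(L,Z)$ is bijective. If $G$ is absolutely simple and anisotropic then $G\cong\SL_1(D)$ for a central division algebra $D$.
\end{Theorem}

\begin{Proposition}[\textbf{Tits}, \cite{T2}; \textit{see \S$27$ of \cite{KMRT}}]\label{Tits}
Let $S$ be a simply connected absolutely simple $L$-group and let $S\to\GL_1(A)$ be an absolutely irreducible representation, with $A$ central simple over $L$. If $S=\SL_1(B)$ then $A$ is Brauer equivalent to a tensor power of $B$. In general the exponent of $A$ divides the order of the central character of the representation. This character is $\Gamma_L$-invariant, so the exponent divides $12$ unless $S$ is of inner type $A$.
\end{Proposition}

\begin{Theorem}[\textbf{Dynkin}, \cite{D1,D2}]\label{Dynkin}
Let $G$ be a simple group over an algebraically closed field of characteristic zero. Every chain of connected subgroups from $G$ down to a principal $A_1$ has length at most $3$. The principal $A_1$ is maximal connected in $C_r$ ($r\geq2$), $G_2$ and $E_7$. The simply connected group $E_6$ has a maximal connected subgroup $\SL_3\times G_2$ with the same centre.
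\end{Theorem}

\subsection{Maximal connected subgroups}\label{maximal}

Let $H$ be a connected $k$-group with radical $R(H)$. The \textit{factors} of $H$ are the $k$-simple direct factors of the adjoint group of $H/R(H)$. Each has the form $R_{L/k}(S)$ with $S$ absolutely simple, and we call $L$ its \textit{field}. Its \textit{index} is the index of $A$ if $S\cong\PGL_1(A)$, and is $1$ if $S$ is not of inner type $A$. The factors of a quotient of $H$ are naturally among the factors of $H$.

Let $t(H)$ be the composition length of the $\Q\Gamma$-module $X^*(H)\otimes\Q$, where $X^*(H)$ is the group of characters of $H$ over $\bar k$. For finite extensions $L'\supset L\supseteq k$, let $W(L'/L)$ be the kernel of the natural map $\Q[\Gamma/\Gamma_{L'}]\to\Q[\Gamma/\Gamma_L]$, and let $t(L'/L)$ be its composition length. So $t(L'/L)=t(T)$, where $T$ is the kernel of the norm map $R_{L'/k}(\mathbb{G}_m)\to R_{L/k}(\mathbb{G}_m)$.

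The next result is a rational form of the usual reduction for subgroups of $\SL_n$. Compare Racine's description of maximal subalgebras \cite{Ra}.

\begin{Proposition}\label{types}
Let $A$ be a central simple $L$-algebra of index $\iota>1$, and let $M$ be a maximal connected subgroup of $R_{L/k}(\PGL_1(A))$. Then one of the following holds.
\begin{itemize}
\item[(S)] $M$ has two factors. Both have field $L$, and $\iota$ divides the least common multiple of their indices.
\item[(I)] $M$ has one factor, with field $L$. If it is of inner type $A$ then $\iota$ divides its index. Otherwise $\iota$ divides $12$.
\item[(U)] $M$ has one factor. Its field $L'$ is a minimal extension of $L$, and $\iota$ divides its index.
\item[(D)] $M$ has one factor. Its field $L'$ has $L$ as a minimal extension, and $\iota$ divides its index.
\item[(C)] There is a minimal extension $L'/L$ with $t(M)=t(L'/L)$. Put $\iota'=\iota/\gcd(\iota,[L':L])$. Either $M$ has one factor, with field $L'$ and index $\iota'$, or $M$ is a torus and $\iota'=1$.
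\end{itemize}
\end{Proposition}

\begin{proof}
Put $S=\PGL_1(A)$ and let $J$ be the image of $M_L$ in $S$.

Suppose first that $J=S$. Over $\bar k$, the group $M$ is a subdirect product of copies of $S$ indexed by $\Hom_k(L,\bar k)$. So it is a product of diagonal subgroups, one for each block of a $\Gamma$-invariant partition. Any $\Gamma$-invariant refinement of the partition gives a connected $k$-subgroup containing $M$, namely the product of the projections of $M$ to the new blocks. By maximality $M\cong R_{L'/k}(S')$, where $L/L'$ is minimal and $S'_L\cong S$. If $S'$ were of outer type then it would be the projective unitary group of a split algebra, and $\iota$ would be $1$. Hence $S'$ is of inner type and (D) holds.

Now suppose that $J\neq S$. Then $M=R_{L/k}(J)$ and $J$ is maximal among connected $L$-subgroups of $S$. We replace $J$ by the corresponding subgroup of $\SL_1(A)$. Let $B$ be the $L$-subalgebra of $A$ spanned by the Zariski dense subgroup $J(L)$.

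Assume that $B$ is not simple. Let $I$ be its radical if this is non-zero, and a simple ideal otherwise. Then $J$ stabilises the proper non-zero right ideal $IA$ of $A$, so $J$ is a maximal parabolic subgroup. Its two factors come from algebras Brauer equivalent to $A$, and (S) holds.

Assume that $B$ is simple and that its centre contains a minimal extension $L'$ of $L$. The centraliser of $L'$ in $\SL_1(A)$ becomes a proper Levi subgroup over $\bar k$, so it equals $J$. Its derived group is $R_{L'/L}(\SL_1(A'))$, where $A'=C_A(L')$ is Brauer equivalent to $A\otimes_LL'$. The quotient by the derived group is the norm one torus of $L'/L$. So (C) holds.

We may now assume that $B$ is central simple. We have $B\neq L$ since $J\neq1$. If $B\neq A$ then $J<\SL_1(B)\SL_1(C_A(B))<\SL_1(A)$, which is impossible. So $B=A$, and $J$ is absolutely irreducible and semisimple.

If $J$ is a commuting product of two non-trivial connected normal $L$-subgroups, then they span subalgebras $A_1$, $A_2$ with $A=A_1\otimes A_2$. By maximality $J=\SL_1(A_1)\SL_1(A_2)$, and (S) holds because index and exponent agree. If $J$ is absolutely simple then (I) holds by Proposition \ref{Tits}.

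In the remaining case $\Gamma_L$ permutes the simple components of $J_{\bar k}$ transitively, and there are at least two of them. Group them into the blocks of a $\Gamma_L$-invariant partition indexed by $\Hom_L(L',\bar k)$, with $L'/L$ minimal. The blocks span commuting subalgebras of $A\otimes_L\bar k$ whose tensor product is the whole algebra. They are the conjugates of a central simple $L'$-algebra $A'$, and $A$ is the corestriction of $A'$. By maximality $J$ is the image of $R_{L'/L}(\SL_1(A'))$. The exponent of $A$ divides that of $A'$, so (U) holds.
\end{proof}

\subsection{Depth}\label{depth}

The following facts are immediate from the definitions; compare Lemma $2.1$ of \cite{BLS}.

\begin{Lemma}\label{basic}
Let $H$ be a connected $k$-group and let $M$ be a connected subgroup.
\begin{enumerate}[label=(\roman*)]
\item If $M$ is normal then $\lambda(H)\leq\lambda(M)+\lambda(H/M)$.
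\item If $H$ is a torus then $\lambda(H)=t(H)$.
\item If $\Lie(H)/\Lie(M)$ is an irreducible $M$-module over $k$ then $M$ is maximal connected.
\end{enumerate}
\end{Lemma}

The complement of $\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ in $\mathfrak{sl}_{ab}$ is the irreducible module $\mathfrak{sl}_a\otimes\mathfrak{sl}_b$ when $a,b\geq2$. So for central simple $k$-algebras $A_1$ and $A_2$ we have
\begin{equation}\label{tensor}
\lambda\big(\SL_1(A_1\otimes A_2)\big)\leq1+\lambda\big(\SL_1(A_1)\big)+\lambda\big(\SL_1(A_2)\big).
\end{equation}

Let $M$ be a maximal connected subgroup of $H$. We call a factor $X$ of $H$ \textit{active} if the image $M_X$ of $M$ in $X$ is a proper subgroup.

\begin{Lemma}\label{active}
At most one factor of $H$ is active. If $X$ is active then $M_X$ is maximal connected in $X$ and $t(M)\geq t(H)+t(M_X)$. In any case $t(M)\geq t(H)-1$.
\end{Lemma}

\begin{proof}
Let $\phi$ be a homomorphism from $H$ onto a $k$-group. If $\phi(M)\neq\phi(H)$ then $M=\phi^{-1}(\phi(M))^\circ$. In that case $M$ contains $(\ker\phi)^\circ$, and $\phi(M)$ is maximal connected in $\phi(H)$. Applying this to the largest torus quotient of $H$ gives $t(M)\geq t(H)-1$.

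Now apply it to the projection onto an active factor $X$. The connected kernel $K$ lies in $M$ and maps onto every other factor, so no other factor is active. As $H/K$ is semisimple, $X^*(H)$ restricts injectively to $K$. The characters of $M_X$ are trivial on $K$. Hence $X^*(H)\oplus X^*(M_X)$ embeds in $X^*(M)$.
\end{proof}

\subsection{Norm one tori}\label{tori}

We say that $L'/L$ \textit{descends} to a field $L_0$ between $k$ and $L$ if $L'\cong L\otimes_{L_0}L_1$ for some extension $L_1/L_0$. In that case
$$W(L'/L)\cong\Ind_{\Gamma_{L_0}}^{\Gamma}\big(\Q[\Gamma_{L_0}/\Gamma_L]\otimes W_0\big),$$
where $W_0$ is the augmentation submodule of $\Q[\Gamma_{L_0}/\Gamma_{L_1}]$. If $L_0\neq L$ then $\Q[\Gamma_{L_0}/\Gamma_L]$ is reducible. So an extension with $t(L'/L)=1$ does not descend to any proper subfield of $L$.

\begin{Lemma}\label{irred}
Let $L'/L$ have prime degree $\ell$, and let $h$ be the largest divisor of $f(L)$ that is prime to $\ell$.
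\begin{enumerate}[label=(\roman*)]
\item Suppose that $L'/L$ is unramified. Then $t(L'/L)$ is at least the number of divisors of $h$, with equality if $e(L)=1$. If $t(L'/L)=1$ then $e(L)=h=1$.
\item Suppose that $\ell\neq p$ and $t(L'/L)=1$. Then $e(L)$ is a power of $\ell$, and $h=1$ or $h=o(\ell)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The inertia invariants of $W(L'/L)$ form the sum of the cyclotomic modules $\Q(\zeta_j)$, where $j$ divides $\ell f(L)$ but not $f(L)$. These $j$ correspond to the divisors of $h$. If $e(L)=1$ then inertia acts trivially. Finally, $L'/L$ descends to the maximal unramified subextension of $L/k$, so $t(L'/L)=1$ forces $e(L)=1$.

(ii) By (i) we may assume that $L'=L(\varpi^{1/\ell})$ for a uniformiser $\varpi$ of $L$. There is a field $L_0$ between $k$ and $L$ such that $e(L_0)$ is a power of $\ell$ and $L/L_0$ is totally ramified of degree prime to $\ell$. The map $L_0^\times/L_0^{\times\ell}\to L^\times/L^{\times\ell}$ is bijective. So $L'/L$ descends to $L_0$, and $L=L_0$.

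Let $\Delta$ be the Galois group of the normal closure of $L'/k$. Its inertia subgroup $I$ is a non-trivial cyclic $\ell$-group, and $\Delta/I$ is cyclic. So $\Delta=P\rtimes C$, where $P$ is an $\ell$-group and $C$ is cyclic of order prime to $\ell$. Let $H'<H$ be the subgroups fixing $L'$ and $L$. After conjugating $C$, we may assume that $C_0=C\cap H'$ is a Hall $\ell'$-subgroup of both $H'$ and $H$. Then $C_0=C\cap H$ and $|C:C_0|=h$.

No element $z\in C\setminus C_0$ normalises both $H$ and $H'$. Otherwise $H'\langle z\rangle$ would have index $\ell$ in $H\langle z\rangle$ and would meet $H$ in $H'$, so $L'/L$ would descend to the fixed field of $H\langle z\rangle$.

A Frobenius element acts on $I$ as the $q$-th power map, so the kernel $C_1$ of the action of $C$ on $I$ has index $o(\ell)$. This kernel also centralises $P/I$, so it is central in $\Delta$ by coprimality. Hence $C_1\leq C_0$.

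Suppose that $h\neq o(\ell)$. Then $C_0$ acts non-trivially on $I$, and so has no non-trivial fixed points in $I$. Both $C_P(C_0)$ and $C_P(C)$ therefore map isomorphically onto $P/I$, so they are equal. For $J\in\{H,H'\}$, coprime action gives
$$J=(J\cap I)\,C_{J\cap P}(C_0)\,C_0,$$
and $C$ normalises each of the three subgroups on the right. Hence $C=C_0$ and $h=1$.
\end{proof}

The next lemma shows that the case $h=o(\ell)$ does occur, along arbitrarily long towers.

\begin{Lemma}\label{tame}
Let $\ell\neq p$ be a prime with $o=o(\ell)>1$. Let $K/k$ be unramified of degree $o$, and let $u\in K$ be a root of unity of order $q^o-1$. Put $K_j=K\big((u\pi)^{1/\ell^j}\big)$, with compatible choices of roots. Then $t(K_j/K_{j-1})=1$ for all $j\geq1$.
\end{Lemma}

\begin{proof}
As a $\Gamma_K$-module, $W(K_j/K_{j-1})$ is the direct sum of modules $W_i$, for $i$ modulo $o$, which are permuted transitively by $\Gamma$. Here $W_i$ lies in the permutation module on the $\ell^j$-th roots of $u^{q^i}\pi$. Inertia permutes these roots cyclically, and $W_i$ is the corresponding module $\Q(\zeta_{\ell^j})$. So each $W_i$ is irreducible, and it suffices to prove that they are pairwise non-isomorphic.

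Put $F=K(\zeta_{\ell^j})$. The kernel of $\Gamma_F$ on $W_i$ has fixed field $F\big((u^{q^i}\pi)^{1/\ell^j}\big)$. Suppose that $W_i\cong W_{i'}$ with $i\neq i'$. Since $\pi$ is a uniformiser of $F$, Kummer theory shows that $u^{q^i-q^{i'}}$ is an $\ell^j$-th power in $F$. Let $\ell^c$ be the exact power of $\ell$ dividing $q^o-1$, so $c\geq1$. As $\ell\nmid q^i-q^{i'}$, the field $F$ contains a root of unity of order $\ell^{c+j}$. But $\ell$ is odd, so the $\ell$-power roots of unity in $F$ form a group of order $\ell^{\max(c,j)}$. This is a contradiction.
\end{proof}

In contrast, any power of $p$ can be reached in a single step.

\begin{Lemma}\label{wild}
Let $L/k$ be tamely ramified and let $a\geq1$. There is a minimal extension $L'/L$ of degree $p^a$ with $t(L'/L)=1$.
\end{Lemma}

\begin{proof}
Let $F/k$ be a finite tame Galois extension containing the unramified extension of $L$ of degree $p^a-1$. Put $\Delta=\Gal(F/k)$ and $\Delta_L=\Gal(F/L)$.

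We first recall why $F^\times/F^{\times p}$ has a non-zero free $\F_p\Delta$-summand; this goes back to Iwasawa \cite{I}. Let $\mathfrak p$ be the maximal ideal of $\mathcal O_F$, write $p\mathcal O_F=\mathfrak p^{b}$ and put $M_i=\mathfrak p^i/\mathfrak p^{i+1}$. A Sylow $p$-subgroup of $\Delta$ acts faithfully on the residue field and semilinearly on $M_i$. So each $M_i$ is a projective, and hence injective, $\F_p\Delta$-module. Multiplication by $p$ and the $p$-th power map give $M_{i+b}\cong M_i\cong M_{pi}$. Thus the sum of any $b$ consecutive $M_i$ is isomorphic to $\mathcal O_F/p\mathcal O_F$, which is free by Noether's normal basis theorem for tame extensions.

Put $c=pb/(p-1)$. For each $i$ prime to $p$ with $0<i<c$, the $i$-th quotient of the unit filtration of $F^\times/F^{\times p}$ is $M_i$ (Chapter I, \S$5$ of \cite{FV}). The $b$ consecutive integers in $[c/p,c)$ have distinct prime-to-$p$ parts. This gives the free summand.

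By local class field theory there is a Galois extension $E/k$ containing $F$ with $\Gal(E/F)\cong\F_p\Delta$ as a $\Delta$-module. As this module is free, $\Gal(E/k)\cong\F_p\Delta\rtimes\Delta$.

The group $\Delta_L$ maps onto $\F_{p^a}^\times$, and so acts on $V=\F_{p^a}$. The induced module $U=\bigoplus_{x\in\Delta/\Delta_L}V_x$ is cyclic, so $U\rtimes\Delta$ is a quotient of $\Gal(E/k)$. It acts transitively on the disjoint union of the $V_x$, with $U$ translating each $V_x$ by its $x$-component. A point stabiliser defines an extension $L'/L$ of degree $p^a$. It is minimal because $\Gamma_L$ is $2$-transitive on $V$.

The restriction of $W(L'/L)\otimes\C$ to $U$ is the sum of the non-trivial characters of the groups $V_x$. These are distinct characters of $U$, and $\Delta$ permutes them transitively. So $W(L'/L)$ is irreducible.
\end{proof}

\section{Proof of Theorem \ref{aniso}}

A non-trivial semisimple group has depth at least $2$, as it properly contains a non-trivial torus. So Theorem \ref{aniso} follows from Propositions \ref{upper} and \ref{lower} below.

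\begin{Proposition}\label{upper}
The depth of $\SL_1(D)$ is at most the value stated in Theorem \ref{aniso}.
\end{Proposition}

\begin{proof}
Define the \textit{cost} of a tower $k=L_0\subset L_1\subset\dots\subset L_j$ of minimal extensions to be $\sum_i\big(1+t(L_i/L_{i-1})\big)$. We claim that if $E$ is a central division algebra of degree $[L_j:k]$, then $\lambda(\SL_1(E))$ is at most this cost.

Embed $L_j$ in $E$ and put $H_i=R_{L_i/k}\big(\SL_1(C_E(L_i))\big)$. Thus $H_0=\SL_1(E)$ and $H_j=1$. Let $C_i$ be the centraliser of $L_i$ in $H_{i-1}$. Over $\bar k$ it is a block diagonal subgroup of $H_{i-1}$, with blocks indexed by $\Hom_k(L_i,\bar k)$. A connected subgroup between $C_i$ and $H_{i-1}$ is reductive, since $H_0$ is anisotropic. So it is block diagonal for a coarser $\Gamma$-invariant partition, which corresponds to a field between $L_{i-1}$ and $L_i$. Hence $C_i$ is maximal connected in $H_{i-1}$. The quotient $C_i/H_i$ is a torus of depth $t(L_i/L_{i-1})$, and the claim follows from Lemma \ref{basic}.

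If $n=1$ then Lemma \ref{wild} gives a tower of cost $2$. So let $n>1$. Partition the primes dividing $n$ into $\nu(n)$ links and some singletons, and let $n=n_1\cdots n_s$ be the corresponding coprime factorisation. If $\nu_3$ of the links have three elements then $s=\omega(n)-\nu(n)-\nu_3$.

For a singleton, take the unramified tower of degree $n_i$. It has cost $2\Omega(n_i)$ by Lemma \ref{irred}(i). For the link of a prime $\ell$, take an unramified tower of degree $o(\ell)$ and continue it as in Lemma \ref{tame} up to degree $n_i$. The cost is $2\Omega(n_i)$ if $o(\ell)$ is a prime power, and $2\Omega(n_i)+1$ otherwise. If $a>0$ then extend the first tower by Lemma \ref{wild}, at a further cost of $2$.

Write $D=D_1\otimes\dots\otimes D_s$, where the $D_i$ have degrees $p^an_1,n_2,\dots,n_s$. By the claim and \eqref{tensor}, the depth is at most $(s-1)+2\Omega(n)+\nu_3=g(n)-1$ if $a=0$, and at most $g(n)+1$ if $a>0$.
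\end{proof}

We prove the lower bound for all groups of inner type $A$ at once.

\begin{Proposition}\label{lower}
Let $G=\SL_m(D)$, where $D$ has degree $d>1$. Put $c=1$ if $m=1$ and $c=12$ if $m>1$. Let $n$ be the prime-to-$p$ part of $d/\gcd(d,c)$. Put $\varepsilon=1$ if $m=1$ and $p\mid d$, and $\varepsilon=0$ otherwise. Then $\lambda(G)\geq g(n)-1+2\varepsilon$.
\end{Proposition}

The proof runs as follows. We follow the factors of the groups in a chain. A prime can be removed from the index only by a step of type (C), and that step creates a torus which must be removed later. This accounts for $2\Omega(n)$ steps. We then find one more step for each prime dividing $n$, with one exception overall and one exception for each member of a family of disjoint links.

\begin{proof}
Let $G=G_0>\dots>G_N=1$ be unrefinable. Write $n=\prod\ell^{a_\ell}$.

\textbf{\underline{STEP 1}: Moves.}
Form a directed graph whose vertices are the pairs $(i,X)$, with $X$ a factor of $G_i$. The \textit{successors} of $(i,X)$ are the vertices $(i+1,Y)$, with $Y$ a factor of the image of $G_{i+1}$ in $X$. The \textit{root} is the unique vertex with $i=0$. An inactive vertex has one successor, with the same field and index. Each active vertex of index greater than $1$ has one of the five types in Proposition \ref{types}.

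We call the vertices of types (C), (U) and (D) \textit{moves}. A move has an \textit{input} field $L$ and an \textit{output} field $L'$, one of which is a minimal extension of the other. We refer to the degree and ramification of this extension as those of the move. The degree is a prime or a power of $p$. An unramified move changes only the residue degree $f$, and a ramified move changes only the ramification index $e$.

For a C-move we write $t$ for $t(L'/L)$ and give it \textit{weight} $1+t$. The other moves have weight $1$. Since $t(G_0)=t(G_N)=0$, Lemma \ref{active} shows that the number of steps with no active factor is at least the sum of $t$ over all C-moves. So if $B$ is the number of vertices of type (S), then
\begin{equation}\label{weights}
N\geq B+(\text{total weight of all moves}).
\end{equation}

\textbf{\underline{STEP 2}: Paths.}
By a \textit{path} we mean a directed path whose vertices all have index greater than $1$. Along a path the field changes only at moves.

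Suppose that a prime power $\ell^j$ divides the index of a vertex and does not divide $c$. Then $\ell^j$ divides the index of some successor, unless the vertex is a C-move of degree divisible by $\ell$. This follows from Proposition \ref{types}. In type (I) with $m=1$ we also use that every factor is anisotropic, and hence of inner type $A$ by Theorem \ref{Kneser}.

A C-move of degree $\ell$ divides the index by at most $\ell$, and $G_N$ has no factors. So for each prime $\ell\mid n$ we can fix a path $\gamma_\ell$ from the root that contains exactly $a_\ell$ C-moves of degree $\ell$ and ends at the last of them. Call this last move $\sigma_\ell$. In the same way, if $\varepsilon=1$ then there is a C-move whose degree is a power of $p$.

For $\ell\mid n$ put
$$s_\ell:=(\text{total weight of all C-moves and D-moves of degree }\ell)-2a_\ell\geq0.$$
We call $\ell$ \textit{tight} if $s_\ell=0$, and \textit{loose} otherwise. If $\ell$ is tight then every C-move of degree $\ell$ lies on $\gamma_\ell$ and has $t=1$. Also there is no D-move of degree $\ell$, so the powers of $\ell$ dividing $e$ and $f$ never decrease along a path.

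\textbf{\underline{STEP 3}: Pairs of tight primes.}
Let $\ell\neq\ell'$ be tight, and suppose that $\sigma_\ell$ precedes $\sigma_{\ell'}$ on some path. By Lemma \ref{irred}(ii), the input of $\sigma_{\ell'}$ has $e$ prime to $\ell$. So $\sigma_\ell$ is unramified. Then the input of $\sigma_{\ell'}$ has $f$ divisible by $\ell$, and Lemma \ref{irred}(i) shows that $\sigma_{\ell'}$ is ramified.

Call a tight prime $\ell$ \textit{covered} if $\sigma_\ell$ lies on $\gamma_{\ell'}$ for some tight prime $\ell'\neq\ell$. Fix one such $\ell'$ for each covered $\ell$. Since $\sigma_{\ell'}$ is ramified, $\ell'$ is not covered. Two covered primes cannot have the same $\ell'$, since their final moves would lie on one path and the later one would be ramified. So the sets $\{\ell,\ell'\}$ are pairwise disjoint.

Consider the union of the paths $\gamma_\ell$ over the tight primes that are not covered. Their ends are distinct and have no successors in this union. They are therefore leaves of any directed spanning tree of the union. A vertex with more than one successor in this tree has type (S) and has exactly two. Hence
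\begin{equation}\label{branch}
B\geq\#\{\text{tight primes that are not covered}\}-1.
\end{equation}

\textbf{\underline{STEP 4}: Covered primes.}
Say that a move with input $L$ \textit{belongs} to a tight prime $\ell$ if $\ell$ is the only tight prime dividing $f(L)$, or if no tight prime divides $f(L)$ and the move has degree $\ell$. A move belongs to at most one prime. Call a covered prime \textit{paid} if some move belonging to it is
\begin{itemize}
\item a U-move, or
\item a C-move with $t\geq3$, or
\item a C-move with $t\geq2$ whose degree is prime to $n$.
\end{itemize}
For each paid prime we \textit{select} one such move.

Let $\ell$ be covered and not paid. The move $\sigma_\ell$ is unramified and has $t=1$. So by Lemma \ref{irred}(i) its output is unramified over $k$, of degree a power of $\ell$. It follows that no other tight prime divides $f$ anywhere on $\gamma_\ell$. A U-move of degree $\ell$ on $\gamma_\ell$ would therefore belong to $\ell$, so there is none. Thus the output of $\sigma_\ell$ has $f=\ell^{a_\ell}$.

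Suppose that $f$ is constant along $\gamma_{\ell'}$ from the output of $\sigma_\ell$ to the input of $\sigma_{\ell'}$. Then $o(\ell')=\ell^{a_\ell}$ by Lemma \ref{irred}(ii), so $\{\ell,\ell'\}$ is a link. Let $y_1$ be the number of unpaid covered primes for which this happens.

For the other unpaid covered primes, let $\tau_\ell$ be the first move after $\sigma_\ell$ on $\gamma_{\ell'}$ that changes $f$. It comes strictly before $\sigma_{\ell'}$. It belongs to $\ell$, so it is not a U-move. It is not a D-move, since its degree would then be $\ell$. So it is an unramified C-move. Its degree $r$ is not $\ell$, since $\sigma_\ell$ is the last C-move of degree $\ell$. Lemma \ref{irred}(i) gives $t\geq a_\ell+1$. As $\ell$ is not paid, we conclude that
\begin{equation}\label{tau}
t=2,\qquad a_\ell=1,\qquad r\mid n.
\end{equation}
In particular $r$ is loose, and the output of $\tau_\ell$ has $f=\ell r$.

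\textbf{\underline{STEP 5}: Loose primes.}
Let $r$ be a loose prime. Let $u_r$ be the number of selected C-moves of degree $r$, and let $w_r$ be the number of moves $\tau_\ell$ of degree $r$. These moves are distinct, as they belong to distinct primes. There are at least $a_r$ C-moves of degree $r$, so $s_r\geq2u_r+w_r$. Also $s_r\geq1$. Hence
\begin{equation}\label{surplus}
s_r\geq1+u_r+w_r,
\end{equation}
unless $u_r=0$ and $s_r=w_r\geq1$. In the latter case we call $r$ \textit{critical}, and \eqref{surplus} fails by exactly $1$. Let $y_2$ be the number of critical primes.

Let $r$ be critical. Then there is no D-move of degree $r$, so the powers of $r$ dividing $e$ and $f$ never decrease along a path. There are exactly $a_r$ C-moves of degree $r$. They all lie on $\gamma_r$, and those not of the form $\tau_\ell$ have $t=1$.

Take a move $\tau_\ell$ of degree $r$. Its input has $f=\ell$. Its input also has $e$ prime to $r$, because this holds for the input of the later move $\sigma_{\ell'}$ by Lemma \ref{irred}(ii). So $\tau_\ell$ is the first C-move of degree $r$ on $\gamma_r$.

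If $a_r>1$, follow $\gamma_r$ from $\tau_\ell$ to the next C-move $\sigma$ of degree $r$. If $a_r=1$, follow $\gamma_{\ell'}$ from $\tau_\ell$ to $\sigma=\sigma_{\ell'}$. In both cases $\sigma$ has $t=1$, and no C-move of degree $r$ or $\ell$ lies strictly between $\tau_\ell$ and $\sigma$.

We claim that no move strictly between them changes $f$. The first such move would have an input with $f=\ell r$, so it would belong to $\ell$. It cannot be a U-move, as $\ell$ is not paid. It cannot be a D-move, as its degree would be $\ell$ or $r$. So it is an unramified C-move of degree other than $\ell$ and $r$, and it has $t\geq4$ by Lemma \ref{irred}(i). But then $\ell$ is paid. This proves the claim.

So the input of $\sigma$ has $f=\ell r$. We apply Lemma \ref{irred}(ii) and recall from \eqref{tau} that $a_\ell=1$. If $a_r>1$ then $o(r)=\ell$, and $\{\ell,r\}$ is a link. If $a_r=1$ then $o(\ell')=\ell r$, and $\{\ell,r,\ell'\}$ is a link.

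We have now found $y_1+y_2$ links. They arise from distinct covered primes $\ell$, and each lies in $\{\ell,\ell'\}$ or in $\{\ell,\ell',r\}$, with distinct loose primes $r$. So they are pairwise disjoint, and $y_1+y_2\leq\nu(n)$.

\textbf{\underline{STEP 6}: The count.}
By \eqref{surplus}, the C-moves and D-moves whose degree divides $n$ have total weight at least
$$2\Omega(n)+\#\{\text{loose primes}\}+\sum_{r\text{ loose}}(u_r+w_r)-y_2.$$
The selected moves not counted by the $u_r$ are U-moves, of weight $1$, and C-moves of degree prime to $n$, of weight at least $3$. Every C-move has weight at least $2$, and if $\varepsilon=1$ then there is one of $p$-power degree. So the remaining moves have total weight at least $2\varepsilon$ plus the number of these selected moves.

Every covered prime has a selected move, or has a move $\tau_\ell$, or is counted by $y_1$. So the total weight of all moves is at least
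$$2\Omega(n)+\#\{\text{loose primes}\}+\#\{\text{covered primes}\}-y_1-y_2+2\varepsilon.$$
Combining this with \eqref{weights} and \eqref{branch} gives $N\geq2\Omega(n)+\omega(n)-\nu(n)-1+2\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{all}}

\begin{proof}
A $k$-group of type $A_1$ contains a non-split maximal torus. This torus is maximal connected by Lemma \ref{basic}(iii), so the group has depth $2$. A group of type $A_1A_1$ has depth at most $4$. Indeed, it is isogenous either to a product of two groups of type $A_1$ or to a Weil restriction. In the second case the Weil restriction of a non-split torus is maximal connected and has dimension $2$.

We begin with Table \ref{bounds}. By the classification over $p$-adic fields (\cite{T1}, or Chapter $6$ of \cite{PR}), the cases below include every absolutely simple group that is not of inner type $A$. Anisotropic quadratic forms have dimension at most $4$, anisotropic hermitian forms over a quadratic extension have dimension at most $2$, and anisotropic skew-hermitian forms over the quaternion division algebra have dimension at most $3$ (Chapter $10$ of \cite{Sch}). In Cases (C) to (E), each assertion of maximality follows from Lemma \ref{basic}(iii).

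\textbf{\underline{CASE (A)}:} $G$ is quasisplit.

A $\Gamma$-stable pinning gives a principal $A_1$ defined over $k$. So $\lambda(G)\leq3+2=5$ by Theorem \ref{Dynkin}. If $G$ has type $C_r$, $G_2$ or $E_7$ then $\lambda(G)\leq3$.

\textbf{\underline{CASE (B)}:} $G$ is a non-split inner form of type $C_r$, $E_6$ or $E_7$.

Let $\tilde G$ be the split simply connected group of the same type, with centre $Z$. Let $H$ be its split subgroup $\SL_3\times G_2$ in type $E_6$, and its principal $\SL_2$ otherwise. Then $H$ is simply connected with centre $Z$. By Theorem \ref{Kneser}, the map $H^1(k,H/Z)\to H^1(k,\tilde G/Z)$ is bijective. So $G$ has a maximal connected subgroup isogenous to a non-split inner form of $H$.

This gives $\lambda(G)\leq3$ in types $C_r$ and $E_7$. In type $E_6$ the form is $\SL_1(E)\times G_2$, with $E$ a division algebra of degree $3$ and $G_2$ split. So $\lambda(G)\leq1+2+3=6$.

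\textbf{\underline{CASE (C)}:} $G=\SU(h)$ is of outer type $A$ and is not quasisplit.

The hermitian form $h$ has even dimension at least $4$ and an anisotropic kernel of dimension $2$. So it is obtained by extension of scalars from a quadratic form $Q$ over $k$ with an anisotropic kernel of dimension $2$. The subgroup $\SO(Q)$ is quasisplit and maximal connected. Hence $\lambda(G)\leq6$.

\textbf{\underline{CASE (D)}:} $G=\SO(Q)$ with $\dim Q\geq7$.

The stabiliser of an anisotropic vector is maximal connected. After splitting off at most two vectors of the anisotropic kernel, we reach a quasisplit group. Hence $\lambda(G)\leq7$.

\textbf{\underline{CASE (E)}:} $G=\SU(V)$, where $V$ is a skew-hermitian space of dimension at least $4$ over the quaternion division algebra $E$.

Write $V=V_0\perp V_1$, where $V_0$ is anisotropic and $V_1$ is hyperbolic of dimension $2j\geq2$. Then $V_1$ is the tensor product of a hermitian line and a symplectic space over $k$. The subgroup $\SL_1(E)\otimes\Sp_{2j}$ is equal to $\SU(V_1)$ or is maximal connected in it. So $\lambda(\SU(V_1))\leq1+2+3=6$.

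If $V_0\neq0$ then $\SU(V_0)\times\SU(V_1)$ is maximal connected in $G$. When $\dim V_0=1$, the quotient of Lie algebras has two summands over $\bar k$, and they are interchanged by $\Gamma$. The group $\SU(V_0)$ is a $1$-dimensional torus, or has type $A_1A_1$, or is anisotropic of type $A_3$. So it has depth at most $4$, using Theorem \ref{aniso} in the last case. Hence $\lambda(G)\leq1+4+6=11$. This proves (ii).

We turn to (i). The upper bound follows from \eqref{tensor}, since $\lambda(\SL_m)\leq5$ by Case (A). Let $n_0$ be the prime-to-$p$ part of $\deg D$. The lower bound is trivial if $m=1$ or $n_0=1$, so assume otherwise and put $n=n_0/\gcd(n_0,12)$.

Suppose that $j$ of the two primes $2$ and $3$ divide $n$. A link of $n$ containing neither of them is also a link of $n_0$. Hence
$$\nu(n_0)\geq\nu(n)-j,\qquad\omega(n_0)\leq\omega(n)+2-j,\qquad\Omega(n_0)\leq\Omega(n)+3.$$
So $g(n)\geq g(n_0)-8$. Proposition \ref{lower} and Theorem \ref{aniso} now give
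$$\lambda(G)\geq g(n_0)-9\geq\lambda\big(\SL_1(D)\big)-10,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
(i) We have $2b\leq2b\log\ell/\log\ell_0$ for every prime $\ell\neq p$ and $b\geq1$, and $2b+1\leq2b\log\ell/\log\ell_0$ if $\ell\geq7$. So $g(n)\leq2\log n/\log\ell_0+3$. If $\SL_m(D)$ has rank at most $r$ then $\deg D\leq r+1$, so the upper bound follows from Theorems \ref{aniso} and \ref{all}. For the lower bound, $\SL_1(D)$ has depth $2b$ when $\deg D=\ell_0^{\,b}$.

(ii) Let $n$ be the prime-to-$p$ part of $d$. The functions $\Omega(d)-\omega(d)$ and $\Omega(d)-\Omega(n)$ have bounded mean. The mean of $\nu(n)$ is $O\big(\sum_{\ell\neq p}1/(\ell\, o(\ell))\big)$, and this series converges by a theorem of Romanoff \cite{Ro}. So $|\lambda(\SL_1(D))-3\omega(d)|$ has bounded mean. The result follows from the Erd\H{o}s--Kac theorem \cite{EK}, which states that $(\omega(d)-\log\log x)/\sqrt{\log\log x}$ is asymptotically standard normal.
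\end{proof}

\section{Proof of Theorem \ref{global}}\label{proofglobal}

\begin{proof}
Let $k$ be finitely generated of characteristic zero. There is a maximal $k$-torus $T$ of $G$ such that the image of the Galois group in the automorphism group of $X^*(T)$ contains the Weyl group (Prasad and Rapinchuk \cite{PrR}; see also \S$4.2$ of \cite{V}). The Weyl group is irreducible on $X^*(T)\otimes\Q$, so $\lambda(T)=1$.

A connected subgroup containing $T$ is determined by its set of roots, and this set is stable under the Weyl group. So if $G$ is simply laced then $G>T>1$ is unrefinable, and $\lambda(G)=2$. Otherwise let $H$ be the subgroup generated by $T$ and the long root subgroups, which is defined over $k$. Then $G>H>T>1$ is unrefinable.

It remains to exclude $\lambda(G)=2$ when $G$ is not simply laced. In that case $G$ would have a maximal connected subgroup $M$ of depth $1$. By considering a maximal torus of $M$, we see that $M$ is a torus or is unipotent. A torus lies in a maximal torus of $G$, and hence lies properly in the corresponding subgroup generated by long root subgroups. A non-trivial unipotent subgroup lies properly in a proper parabolic $k$-subgroup, by the Borel--Tits theorem \cite{BT}. So $M$ is not maximal, a contradiction.
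\end{proof}

\end{document}
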